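\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hH}{\widehat{H}}
\newcommand{\ti}{\mathbf{i}}
\newcommand{\tj}{\mathbf{j}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Affine Hecke algebras and quiver Hecke algebras of type D:\\
a short proof of the isomorphism theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
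\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Poulain d'Andecy and Walker which identifies
cyclotomic quotients of affine Hecke algebras of type $D$ with cyclotomic quiver Hecke algebras of
type $D$. If the braid relations are left out and the commutative parts are completed, the two
algebras become the same subalgebra of a skew group algebra of a free product of groups of order
two. In this subalgebra the two families of braid relations differ by invertible factors, and so do
the two cyclotomic relations. The proof needs no basis theorem and no faithful representation for
either algebra, and no result in type $A$ or $B$.
\end{abstract}

\section{Introduction}

Quiver Hecke algebras are graded algebras due to Khovanov--Lauda \cite{KL} and Rouquier \cite{Rou}.
By the work of Brundan--Kleshchev \cite{BK} and Rouquier, they provide a second presentation of the
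blocks of cyclotomic Hecke algebras of type $A$, in which a $\Z$-grading becomes visible. Analogues
for type $D$ were introduced by Shan, Varagnolo and Vasserot \cite{SVV}, with the eigenvalues $\pm1$
excluded. Poulain d'Andecy and Walker lifted this restriction and proved that every cyclotomic
quotient $H(D_n)_{\bl,m}$ of the affine Hecke algebra of type $D$ is isomorphic to a cyclotomic
quiver Hecke algebra $W^n_{\bl,m}$, compatibly with the decompositions along Weyl group orbits
\cite[Theorem 5.8 and Corollary 5.9]{PW2}. The aim of this paper is a simpler proof of that result,
under the same hypotheses. It is Theorem \ref{thm-main} below.

\vskip .2cm
Isomorphisms of this kind have been obtained in two ways. The first is to write down maps in both
directions and to verify the defining relations case by case, as in \cite{BK}. The proof in
\cite{PW2} does this in type $B$, using the calculations of \cite{PW1}. It then descends to type $D$
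through fixed point subalgebras, which requires basis theorems and a separate step when $m$ is not
invariant under inversion.

The second and shorter way is to localise or complete, and to realise both algebras faithfully in one
larger algebra. Rouquier \cite[\S3.2]{Rou} and Webster \cite{We} use polynomial representations for
this; see \cite{SVV,De,AP} for other root systems. Kong and Li use intertwiners in a localised Hecke
algebra, in type $A$ \cite{KoL1} and, with presentations which are in general not graded, for all
Weyl groups \cite{KoL2}; see also \cite{Li}. Here one must know that the realisation is faithful,
that is, that the given relations are complete. This is the role of the bases indexed by the Weyl
group, whose construction uses the word property of Coxeter groups, and one must also carry
faithfulness over to the localisation or completion.

\vskip .2cm
We avoid this step by postponing the braid relations. Without them, the Weyl group is replaced by a
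free product $G$ of groups of order two, and it takes only a few lines to embed each algebra in a
skew group algebra of $G$ (Lemma \ref{lem-embed}). After completion the two images are equal. A
single expansion of a product of three binomials, valid for both algebras and all eigenvalues, then
shows that the two families of braid relations generate the same ideal (Lemma \ref{lem-braid} and
Proposition \ref{prop-same}). We never need to know how large the quotient by this ideal is. The
isomorphism is induced by an identity map, so there is no inverse to check, and the multiplicity map
$m$ enters only at the very end.

The passage to $G$ is the ingredient which we have not met in the works above. The others are known.
Intertwiners and completion at an orbit are used by Lusztig \cite{Lu}, and the rescaling of
intertwiners by units comes from \cite{BK,Rou}. An expansion like the one in Lemma \ref{lem-braid}
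appears in \cite[\S3]{KoL2}, inside a localised Hecke algebra where the intertwiners are already
known to satisfy the braid relations. The idea of a local coordinate which changes sign under
inversion is taken from \cite{PW1,PW2}; our choice is the Cayley transform. Lemma \ref{lem-finite}
is a version of \cite[Lemma 2.1]{BK} and \cite[Proposition 3.1]{PW1}. Everything that we use from
these sources is proved below.

\paragraph{Notation.} Throughout, $K$ is a field with $\operatorname{char}K\neq2$, $q\in K^\times$
satisfies $q^2\neq1$, and $n\geq2$. Angle brackets $\langle\,\cdot\,\rangle$ denote two-sided ideals.
An algebra \emph{generated by} a commutative algebra $A$ and some symbols, subject to relations, is
the corresponding quotient of the free product of $A$ with the free algebra on these symbols.

\paragraph{Organisation of the paper.} Section \ref{sec-def} contains the definitions of $\hH(D_n)$
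and $W^\delta_{\bl}$. In Section \ref{sec-common} we put their presentations in a common form and
compare them. Section \ref{sec-cyc} treats the cyclotomic quotients and ends with the isomorphism
theorem.

\section{Affine Hecke algebras and quiver Hecke algebras of type D}\label{sec-def}

\subsection{Root datum}

Let $L=\Z\eps_1\oplus\dots\oplus\Z\eps_n$, with the $\eps_k$ orthonormal. The roots are the vectors
$\pm\eps_k\pm\eps_l$ with $k\neq l$, and the simple roots are
\[\alpha_0=\eps_1+\eps_2\,,\qquad \alpha_a=\eps_{a+1}-\eps_a\quad(1\leq a\leq n-1)\,.\]
The reflections $s_a(x)=x-(\alpha_a,x)\alpha_a$ generate the Weyl group $W(D_n)$. Two indices $a<b$
are \emph{adjacent} if $(a,b)=(0,2)$, or if $a\geq1$ and $b=a+1$. In this case
$(\alpha_a,\alpha_b)=-1$, and otherwise $(\alpha_a,\alpha_b)=0$. Whenever indices $a$ and $b$ are
under discussion, we abbreviate
\[\alpha=\alpha_a\,,\qquad\beta=\alpha_b\,,\qquad\gamma=\alpha+\beta\,.\]

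For $\ti\in(K^\times)^n$ and $x=\sum x_k\eps_k\in L$, put $\ti^x=\prod i_k^{x_k}$. The group
$W(D_n)$ acts on $(K^\times)^n$ by the rule $(w\ti)^{wx}=\ti^x$. Thus $s_0$ replaces $(i_1,i_2)$ by
$(i_2^{-1},i_1^{-1})$, and $s_a$ exchanges $i_a$ and $i_{a+1}$ for $a\geq1$. Note that $s_a\ti=\ti$
if $\ti^{\alpha_a}=1$.

\subsection{The affine Hecke algebra}

Let $P^H=K[X_1^{\pm1},\dots,X_n^{\pm1}]$. We write $X^x=\prod X_k^{x_k}$ and let $W(D_n)$ act by
$w(X^x)=X^{wx}$.

\begin{definition}
The algebra $\hH(D_n)$ is generated by $P^H$ and $T_0,\dots,T_{n-1}$, subject to
\begin{align}
T_af-s_a(f)T_a&=(q-q^{-1})\,\frac{f-s_a(f)}{1-X^{-\alpha}}\qquad(f\in P^H)\,,\label{H1}\\
T_a^2&=(q-q^{-1})T_a+1\,,\label{H2}
\end{align}
and, for $a<b$, to $T_aT_bT_a=T_bT_aT_b$ if $a,b$ are adjacent and $T_aT_b=T_bT_a$ if they are not.
\end{definition}

The fraction in \eqref{H1} lies in $P^H$, because $x-s_a(x)\in\Z\alpha$ for all $x\in L$.

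\subsection{The quiver Hecke algebra}

Given a non-empty finite sequence $\bl=(\lambda_1,\dots,\lambda_l)$ in $K^\times$, let $S=S_{\bl}$
be the set of all elements $\lambda_j^{\pm1}q^{2r}$ with $r\in\Z$. Let $\delta$ be a
$W(D_n)$-orbit in $S^n$, and let
\[P^W=\bigoplus_{\ti\in\delta}K[y_1,\dots,y_n]\,e(\ti)\]
be the commutative algebra in which the $e(\ti)$ are orthogonal idempotents with sum $1$. We write
$y_x=\sum x_ky_k$ and let $W(D_n)$ act by $w(y_x)=y_{wx}$ and $w(e(\ti))=e(w\ti)$.

\begin{definition}\label{def-W}
The algebra $W^\delta_{\bl}$ is generated by $P^W$ and $\Psi_0,\dots,\Psi_{n-1}$, subject to the
following relations, for all $\ti\in\delta$:
\begin{align}
\Psi_ae(\ti)&=e(s_a\ti)\Psi_a\,,\label{W1}\\
\bigl(\Psi_ay_k-s_a(y_k)\Psi_a\bigr)e(\ti)&=
\begin{cases}(\alpha,\eps_k)\,e(\ti)&\text{if }\ti^\alpha=1,\\ 0&\text{otherwise,}\end{cases}
\label{W2}\\
\Psi_a^2e(\ti)&=
\begin{cases}
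0&\text{if }\ti^\alpha=1,\\
y_\alpha e(\ti)&\text{if }\ti^\alpha=q^2\neq q^{-2},\\
-y_\alpha e(\ti)&\text{if }\ti^\alpha=q^{-2}\neq q^{2},\\
-y_\alpha^2 e(\ti)&\text{if }\ti^\alpha=q^2=q^{-2},\\
e(\ti)&\text{otherwise.}
\end{cases}\label{W3}
\end{align}
For $a<b$ we also impose $\Psi_a\Psi_b=\Psi_b\Psi_a$ if $a,b$ are not adjacent, and if they are,
\begin{equation}\label{W4}
(\Psi_a\Psi_b\Psi_a-\Psi_b\Psi_a\Psi_b)e(\ti)=
\begin{cases}
e(\ti)&\text{if }\ti^\alpha=\ti^{-\beta}=q^2\neq q^{-2},\\
-e(\ti)&\text{if }\ti^\alpha=\ti^{-\beta}=q^{-2}\neq q^{2},\\
(y_\beta-y_\alpha)e(\ti)&\text{if }\ti^\alpha=\ti^{-\beta}=q^2=q^{-2},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
\end{definition}

\begin{remark}
This is \cite[Definition 3.3]{PW2}, for the quiver on $S$ with arrows $i\to q^2i$. The relations as
printed there are obtained by substituting $\ti^{\alpha_0}=i_1i_2$, $y_{\alpha_0}=y_1+y_2$ and, for
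$a\geq1$, $\ti^{\alpha_a}=i_{a+1}/i_a$, $y_{\alpha_a}=y_{a+1}-y_a$. For example, when $(a,b)=(0,2)$
the condition $\ti^\alpha=\ti^{-\beta}$ reads $i_1^{-1}=i_3$, and
$y_\beta-y_\alpha=y_3-2y_2-y_1$.\hfill$\triangle$
\end{remark}

\section{A common presentation of $\hH(D_n)$ and $W^\delta_{\bl}$}\label{sec-common}

We fix the orbit $\delta$. As in \cite{PW2}, a superscript $\diamond$ stands for either side; here
$\diamond\in\{H,W\}$, and we put $\cA^H=\hH(D_n)$ and $\cA^W=W^\delta_{\bl}$. The superscript is
often dropped in statements which hold on both sides.

\subsection{Commuting elements}

Let
\[\cO=\bigoplus_{\ti\in\delta}K[[y_1,\dots,y_n]]\,e(\ti)\ \supset\ P^W\,,\]
let $\fm$ be its ideal generated by $y_1,\dots,y_n$, and let $\cK\supset\cO$ be the direct sum of
the fraction fields of the summands. The action of $W(D_n)$ extends to $\cO$ and $\cK$, and preserves
$\fm$. Define a homomorphism $P^H\to\cO$ by
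\begin{equation}\label{cayley}
X_k\ \mapsto\ \sum_{\ti\in\delta}i_k\,\frac{1+y_k}{1-y_k}\,e(\ti)\,.
\end{equation}
For $x=\pm\eps_k$ it sends $X^x$ to $\sum_{\ti}\ti^x\frac{1+y_x}{1-y_x}e(\ti)$, so it is
$W(D_n)$-equivariant. If a root is written $\alpha=x+x'$ with $x=\pm\eps_k$ and $x'=\pm\eps_l$, then
in $\cO$
\begin{equation}\label{units}
(X_k-i_k)e(\ti)=\frac{2i_k}{1-y_k}\,y_k\,e(\ti)\,,\qquad
(X^\alpha-\ti^\alpha)e(\ti)=\frac{2\,\ti^\alpha}{(1-y_x)(1-y_{x'})}\,y_\alpha\,e(\ti)\,.
\end{equation}
Both fractions are units, since $2\neq0$. The first formula shows that $\cO e(\ti)$ is the completion
of $P^H$ at the point $\ti$. We may therefore regard $P^H$ as a subalgebra of $\cO$, and its non-zero
elements are invertible in $\cK$. Let $\fp\subset P^H$ be the ideal of Laurent polynomials vanishing
on $\delta$. The Chinese remainder theorem gives $P^H/\fp^N\cong\cO/\fm^N$. Hence, for all $N\geq1$,
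\begin{equation}\label{dense}
\cO=P^\diamond+\fm^N\quad(\diamond=H,W)\,,\qquad P^H\cap\fm^N=\fp^N\,.
\end{equation}

\subsection{The defining relations in uniform form}

Put $z^H=q-q^{-1}$ and $z^W=0$. For every root $\alpha$, define $c^\diamond_\alpha\in\cK^\times$ and
$d^\diamond_\alpha\in\cK$ by
\[c^H_\alpha=q^{-1}\frac{X^\alpha-q^2}{X^\alpha-1}\,,\qquad
d^H_\alpha=\frac{q-q^{-1}}{1-X^{-\alpha}}=q-c^H_\alpha\,,\]
\[c^W_\alpha e(\ti)=\begin{cases}-y_\alpha^{-1}e(\ti)&\text{if }\ti^\alpha=1,\\
y_\alpha e(\ti)&\text{if }\ti^\alpha=q^2,\\ e(\ti)&\text{otherwise,}\end{cases}\qquad
d^W_\alpha e(\ti)=\begin{cases}y_\alpha^{-1}e(\ti)&\text{if }\ti^\alpha=1,\\
0&\text{otherwise.}\end{cases}\]
On both sides we have $w(c_\alpha)=c_{w\alpha}$, $w(d_\alpha)=d_{w\alpha}$ and
$d_\alpha+d_{-\alpha}=z$. Moreover, whenever $\alpha$, $\beta$ and $\gamma=\alpha+\beta$ are roots,
\begin{equation}\label{three}
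d_\alpha d_\beta+d_{-\alpha}d_\gamma=d_\beta d_\gamma\,.
\end{equation}
Indeed, for $\diamond=H$, clearing denominators turns this into
$(1-X^{-\gamma})-X^{-\alpha}(1-X^{-\beta})=1-X^{-\alpha}$. For $\diamond=W$, all three products
vanish on $e(\ti)$ unless $\ti^\alpha=\ti^\beta=\ti^\gamma=1$, and there the identity becomes
$y_\gamma-y_\beta=y_\alpha$.

Now set
\[Q_\alpha=c_\alpha c_{-\alpha}-d_\alpha d_{-\alpha}\,,\qquad
\partial_a(f)=d_{\alpha_a}\bigl(f-s_a(f)\bigr)\,.\]
The operator $\partial_a$ satisfies
\begin{equation}\label{leibniz}
\partial_a(fg)=\partial_a(f)\,g+s_a(f)\,\partial_a(g)\,.
\end{equation}
It preserves $\cO$. Indeed, if $\ti^\alpha\neq1$ then $d_\alpha e(\ti)\in\cO$. If $\ti^\alpha=1$ then
$y_\alpha d_\alpha e(\ti)\in\cO$ by \eqref{units}, while $s_a$ preserves $\cO e(\ti)$ and acts
trivially on it modulo $y_\alpha$. In the same way $\partial^W_a$ preserves $P^W$, and we have seen
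that $\partial_a^H$ preserves $P^H$.

Consider the following relations on symbols $t_0,\dots,t_{n-1}$:
\begin{equation}\label{R}
t_af=s_a(f)\,t_a+\partial_a(f)\,,\qquad t_a^2=z\,t_a+Q_\alpha\,.
\end{equation}
For $a<b$, define the \emph{braid element}
\[B_{ab}=\begin{cases}
t_at_bt_a-t_bt_at_b-d_\gamma(Q_\alpha-Q_\beta)&\text{if $a,b$ are adjacent,}\\
t_at_b-t_bt_a&\text{otherwise.}\end{cases}\]

\begin{lemma}\label{lem-pres}
The coefficients $Q_\alpha$ and $d_\gamma(Q_\alpha-Q_\beta)$ above lie in $P^\diamond$. With
$t^H_a=T_a$ and $t^W_a=\Psi_a$, the algebra $\cA^\diamond$ is generated by $P^\diamond$ and the
$t_a$, subject to \eqref{R} for $f\in P^\diamond$ and to $B_{ab}=0$ for $a<b$.
\end{lemma}

\begin{proof}
We have $Q^H_\alpha=(q-d_\alpha)(q-d_{-\alpha})-d_\alpha d_{-\alpha}=q^2-qz=1$, so for $\diamond=H$
this is the definition.

Let $\diamond=W$. By \eqref{leibniz}, it suffices to impose the first relation of \eqref{R} for
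$f=e(\ti)$ and $f=y_k$. This gives \eqref{W1} and \eqref{W2}, because $\partial_a(e(\ti))=0$ and
$y_k-s_a(y_k)=(\alpha,\eps_k)y_\alpha$. By inspection, $Q_\alpha e(\ti)$ is the right hand side of
\eqref{W3}. Finally, $d_\gamma e(\ti)=0$ unless $\ti^\alpha=\ti^{-\beta}$. When
$\ti^\alpha=\ti^{-\beta}$, the component of $Q_\alpha-Q_\beta$ at $\ti$ is $y_\alpha+y_\beta$,
$-y_\alpha-y_\beta$, $y_\beta^2-y_\alpha^2$ or $0$, in the four cases of \eqref{W4} respectively.
Division by $y_\gamma=y_\alpha+y_\beta$ gives the right hand side of \eqref{W4}.
\end{proof}

\subsection{The algebras without braid relations}

For $A=P^\diamond$ or $A=\cO$, let $\cF^\diamond(A)$ be the algebra generated by $A$ and the $t_a$,
subject only to \eqref{R} for $f\in A$. Thus
$\cA^\diamond=\cF^\diamond(P^\diamond)/\langle B_{ab}\rangle$.

Let $G$ be the group with generators $\sigma_0,\dots,\sigma_{n-1}$ and relations $\sigma_a^2=1$ only.
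Each element of $G$ is represented by a unique word in which no two consecutive letters are equal.
The group $G$ acts on $\cK$ through $\sigma_a\mapsto s_a$. The skew group algebra $\cK\rtimes G$ is
the free left $\cK$-module with basis $G$, with multiplication determined by
$\sigma_af=s_a(f)\sigma_a$.

\begin{lemma}\label{lem-embed}
The inclusion $A\subset\cK$ and the assignment $t_a\mapsto c_\alpha\sigma_a+d_\alpha$ define an
injective homomorphism $\cF^\diamond(A)\to\cK\rtimes G$.
\end{lemma}

\begin{proof}
The element $t=c_\alpha\sigma_a+d_\alpha$ satisfies $tf-s_a(f)t=d_\alpha(f-s_a(f))$ and
\[t^2=c_\alpha c_{-\alpha}+(d_\alpha+d_{-\alpha})c_\alpha\sigma_a+d_\alpha^2=zt+Q_\alpha\,,\]
so the homomorphism exists. For $g=\sigma_{a_1}\cdots\sigma_{a_r}$ with no two consecutive letters
equal, put $t_g=t_{a_1}\cdots t_{a_r}$. By \eqref{R}, the sum $\sum_g At_g$ is stable under left
multiplication by $A$ and by the $t_a$, so it is all of $\cF^\diamond(A)$. The image of $t_g$ is an
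element of $\cK^\times g$ plus a combination of shorter words. These images are therefore linearly
independent over $\cK$, and the homomorphism is injective.
\end{proof}

From now on we view $\cF^\diamond(A)$ as a subalgebra of $\cK\rtimes G$.

\begin{lemma}\label{lem-braid}
In $\cK\rtimes G$ we have
\[B_{ab}=\begin{cases}
c_\alpha c_\beta c_\gamma\,(\sigma_a\sigma_b\sigma_a-\sigma_b\sigma_a\sigma_b)
&\text{if $a,b$ are adjacent,}\\
c_\alpha c_\beta\,(\sigma_a\sigma_b-\sigma_b\sigma_a)&\text{otherwise.}\end{cases}\]
\end{lemma}

\begin{proof}
Put $\varphi_a=c_\alpha\sigma_a$, so that $t_a=\varphi_a+d_\alpha$, $\varphi_af=s_a(f)\varphi_a$ and
$\varphi_a^2=Q_\alpha+d_\alpha d_{-\alpha}$. If $a,b$ are not adjacent then $s_a\beta=\beta$ and
$s_b\alpha=\alpha$. Hence
$t_at_b=c_\alpha c_\beta\sigma_a\sigma_b+(d_\beta\varphi_a+d_\alpha\varphi_b+d_\alpha d_\beta)$, and
the bracket is symmetric in $a$ and $b$.

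If $a,b$ are adjacent then $s_a\beta=s_b\alpha=\gamma$ and $s_as_b\alpha=\beta$. We expand, move the
coefficients to the left, and apply \eqref{three}:
\begin{align*}
t_at_bt_a&=\varphi_a\varphi_b\varphi_a+d_\gamma Q_\alpha+d_\beta\varphi_a\varphi_b
+d_\alpha\varphi_b\varphi_a+d_\alpha d_\gamma\varphi_b
+(d_\alpha d_\beta+d_{-\alpha}d_\gamma)(\varphi_a+d_\alpha)\\
&=c_\alpha c_\beta c_\gamma\,\sigma_a\sigma_b\sigma_a+d_\gamma Q_\alpha
+\bigl(d_\beta\varphi_a\varphi_b+d_\alpha\varphi_b\varphi_a+d_\alpha d_\gamma\varphi_b
+d_\beta d_\gamma\varphi_a+d_\alpha d_\beta d_\gamma\bigr)\,.
\end{align*}
The last bracket is again symmetric in $a$ and $b$, so it cancels in $t_at_bt_a-t_bt_at_b$.
\end{proof}

\subsection{Comparison of the two sides}

For every root $\alpha$, put
\begin{equation}\label{uv}
u_\alpha=c^H_\alpha/c^W_\alpha\,,\qquad v_\alpha=d^H_\alpha-u_\alpha d^W_\alpha\,.
\end{equation}

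\begin{proposition}\label{prop-same}
We have $u_\alpha\in\cO^\times$ and $v_\alpha\in\cO$. The subalgebras $\cF^H(\cO)$ and $\cF^W(\cO)$
of $\cK\rtimes G$ are equal, and in this algebra $\langle B^H_{ab}\rangle=\langle B^W_{ab}\rangle$
for all $a<b$.
\end{proposition}

\begin{proof}
By \eqref{units}, the component of $c^H_\alpha$ at $\ti$ is a unit times $y_\alpha^{-1}$, $y_\alpha$
or $1$, according as $\ti^\alpha=1$, $\ti^\alpha=q^2$ or neither. So $u_\alpha\in\cO^\times$. If
$\ti^\alpha\neq1$ then $v_\alpha e(\ti)=d^H_\alpha e(\ti)\in\cO$. If $\ti^\alpha=1$ then
$d^W_\alpha e(\ti)=-c^W_\alpha e(\ti)$, so
$v_\alpha e(\ti)=(d^H_\alpha+c^H_\alpha)e(\ti)=q\,e(\ti)$. Thus $v_\alpha\in\cO$.

By \eqref{uv} we have $t^H_a=u_\alpha t^W_a+v_\alpha$ in $\cK\rtimes G$, so the two subalgebras are
equal. By Lemma \ref{lem-braid}, $B^H_{ab}=u_\alpha u_\beta u_\gamma B^W_{ab}$ if $a,b$ are adjacent,
and $B^H_{ab}=u_\alpha u_\beta B^W_{ab}$ otherwise.
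\end{proof}

Let $\cA$ be the quotient of this common algebra by all the braid elements. By the proposition, it
does not depend on $\diamond$.

\begin{proposition}\label{prop-trunc}
For $\diamond\in\{H,W\}$ and $N\geq1$, the inclusion $\cF^\diamond(P^\diamond)\subset\cF^\diamond(\cO)$
induces an isomorphism
\[\cA^\diamond/\langle P^\diamond\cap\fm^N\rangle\ \cong\ \cA/\langle\fm^N\rangle\,.\]
\end{proposition}

\begin{proof}
Call the left hand side $\cA'$. The map $\cA'\to\cA/\langle\fm^N\rangle$ exists by Lemma
\ref{lem-pres}. By \eqref{dense}, the natural map $P^\diamond\to\cA'$ extends to a homomorphism
$\pi:\cO\to\cA'$ which kills $\fm^N$. We claim that
\[t_a\,\pi(f)=\pi(s_a(f))\,t_a+\pi(\partial_a(f))\qquad\text{for all }f\in\cO\,.\]
This holds for $f\in P^\diamond$. For $f\in\fm^{2N}$ all three terms vanish, because \eqref{leibniz}
gives $\partial_a(\fm^{2N})\subset\fm^N$. As $\cO=P^\diamond+\fm^{2N}$, the claim follows. So $\pi$
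extends to a homomorphism $\cF^\diamond(\cO)\to\cA'$ sending $t_a$ to $t_a$, and this kills $\fm^N$
and the $B^\diamond_{ab}$. Both quotients are generated by $P^\diamond$ and the $t_a$, and the two
maps are mutually inverse on these generators.
\end{proof}

\section{Cyclotomic quotients of $\hH(D_n)$ and $W^\delta_{\bl}$}\label{sec-cyc}

Let $m:S\to\Z_{\geq0}$ be any map with finite support, and put
\[C^H=\prod_{i\in S}(X_1-i)^{m(i)}\in P^H\,,\qquad
C^W=\sum_{\ti\in\delta}y_1^{m(i_1)}e(\ti)\in P^W\,.\]

\begin{definition}
The cyclotomic quotients are $H(D_n)_{\bl,m}=\hH(D_n)/\langle C^H\rangle$ and
$W^\delta_{\bl,m}=W^\delta_{\bl}/\langle C^W\rangle$. We set
$W^n_{\bl,m}=\bigoplus_\delta W^\delta_{\bl,m}$, the sum being over the $W(D_n)$-orbits in $S^n$.
\end{definition}

The relation $C^W=0$ amounts to $y_1^{m(i_1)}e(\ti)=0$ for all $\ti\in\delta$, so these are the
algebras of \cite[Definitions 5.1 and 5.2]{PW2}.

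\begin{lemma}\label{lem-finite}
In $H(D_n)_{\bl,m}$, each $X_k$ is annihilated by a product of factors $X_k-i$ with $i\in S$. In
$W^\delta_{\bl,m}$, each $y_k$ is nilpotent.
\end{lemma}

\begin{proof}
For $k=1$ this follows from the cyclotomic relation. We pass from $k$ to $k+1$. Let
$\alpha=\alpha_k$, let $I$ be the kernel of the map from $P^\diamond$ to the cyclotomic quotient, and
put $p^H=X_{k+1}-X_k$ and $p^W=y_{k+1}-y_k$. Both $pd_\alpha$ and $h=pc_\alpha$ lie in $P^\diamond$.
So $\Phi=pt_k-pd_\alpha=h\sigma_k$ belongs to $\cF^\diamond(P^\diamond)$, and
$\Phi f\Phi=s_k(f)\,h\,s_k(h)$ for $f\in P^\diamond$. Consequently
\begin{equation}\label{step}
f\in I\quad\Longrightarrow\quad s_k(f)\,h\,s_k(h)\in I\,.
\end{equation}

For $\diamond=H$ we have $h=q^{-1}X_{k+1}-qX_k$, so
$h\,s_k(h)=-(X_k-q^2X_{k+1})(X_k-q^{-2}X_{k+1})$. Suppose $g(X_k)\in I$, where $g$ is a split
polynomial with roots in $S$. Modulo $I$, the element $g(q^{\pm2}X_{k+1})$ is then a multiple of
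$X_k-q^{\pm2}X_{k+1}$. By \eqref{step}, $g(X_{k+1})\,g(q^2X_{k+1})\,g(q^{-2}X_{k+1})\in I$, and the
roots of this polynomial lie in $S$.

For $\diamond=W$ each component of $h$ is $-1$, $p$ or $p^2$, so $h\,s_k(h)$ divides $p^4$. Suppose
$y_k^r\in I$. Then $y_{k+1}^rp^4\in I$ by \eqref{step}, and $y_{k+1}^r$ is a multiple of $p$ modulo
$I$. Hence $y_{k+1}^{5r}\in I$.
\end{proof}

\paragraph{Idempotents of $H(D_n)_{\bl,m}$.} By the lemma, the image $\overline P$ of $P^H$ in
$H(D_n)_{\bl,m}$ is finite-dimensional, and its maximal ideals are given by points of $S^n$. So
$1=\sum_{\ti\in S^n}e^H(\ti)$ in $\overline P$, where $e^H(\ti)$ is the projector onto the
generalised eigenspace of $(X_1,\dots,X_n)$ with eigenvalue $\ti$. Only finitely many terms are
non-zero. Put $e_\delta=\sum_{\ti\in\delta}e^H(\ti)$.

The idempotent $e_\delta$ is central. To see this, choose $f\in P^H$ with value $1$ on $\delta$ and
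value $0$ at every $\tj\notin\delta$ such that $e^H(\tj)\neq0$. The product
$\tilde f=\prod_{w\in W(D_n)}w(f)$ takes the same values at these points. It is therefore unipotent
on $e_\delta\overline P$ and nilpotent on $(1-e_\delta)\overline P$, so $e_\delta$ is a polynomial in
$\tilde f$. Being invariant, $\tilde f$ is central by \eqref{H1}. Thus
\begin{equation}\label{blocks}
H(D_n)_{\bl,m}=\bigoplus_\delta e_\delta H(D_n)_{\bl,m}\,.
\end{equation}

\begin{theorem}[Poulain d'Andecy--Walker]\label{thm-main}
For every multiplicity map $m$ and every $W(D_n)$-orbit $\delta$ in $S^n$, there is an isomorphism
$e_\delta H(D_n)_{\bl,m}\cong W^\delta_{\bl,m}$ such that
\[e_\delta X_k\mapsto\sum_{\ti\in\delta}i_k\,\frac{1+y_k}{1-y_k}\,e(\ti)\,,\qquad
e_\delta T_a\mapsto u_{\alpha_a}\Psi_a+v_{\alpha_a}\,.\]
Consequently $H(D_n)_{\bl,m}\cong W^n_{\bl,m}$.
\end{theorem}

The power series in these formulas make sense in $W^\delta_{\bl,m}$ by Lemma \ref{lem-finite}.

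\begin{proof}
The ideal $\fp$ has nilpotent image in the local factors of $\overline P$ at the points of $\delta$,
and it generates the unit ideal in the other factors. So for large $N$ the image of
$\fp^N=P^H\cap\fm^N$ in $\overline P$ is $(1-e_\delta)\overline P$. Also, for large $N$ the image of
$P^W\cap\fm^N$ in $W^\delta_{\bl,m}$ is zero, by Lemma \ref{lem-finite}. Fix an $N$ with both
properties. Since $e_\delta$ is central, Proposition \ref{prop-trunc} gives
\begin{align*}
e_\delta H(D_n)_{\bl,m}&\cong\cA^H/\langle P^H\cap\fm^N,\,C^H\rangle
\cong\cA/\langle\fm^N,\,C^H\rangle\,,\\
W^\delta_{\bl,m}&=\cA^W/\langle P^W\cap\fm^N,\,C^W\rangle
\cong\cA/\langle\fm^N,\,C^W\rangle\,.
\end{align*}
In $\cO e(\ti)$, the factor $X_1-i$ is a unit if $i\neq i_1$, and it is a unit times $y_1$ if
$i=i_1$, by \eqref{units}. Hence $C^H\in\cO^\times C^W$, and the two quotients of $\cA$ are equal.
The formulas are \eqref{cayley} and the equality $t^H_a=u_{\alpha_a}t^W_a+v_{\alpha_a}$. Summing over
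$\delta$ and using \eqref{blocks} gives the last assertion.
\end{proof}

\begin{remark}
In the skew group algebra of $W(D_n)$ itself, Lemma \ref{lem-braid} would say that the braid elements
vanish, and it would remain to prove that no other relation holds. That is the content of the basis
theorems. In $\cK\rtimes G$ the braid elements survive, and so they can be compared with each other
directly.\hfill$\triangle$
\end{remark}

\end{document}
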